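\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dtv}{d_{\mathrm{tv}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Nondeterministically Testable Hypergraph Parameters:\\
A Short Proof with Polynomial Bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Karpinski and Mark\'o that every
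nondeterministically testable parameter of dense uniform hypergraphs is testable.
The proof glues optimal colorings of the possible samples into one random coloring
of the whole hypergraph. Its only tools are basic properties of entropy and Pinsker's
inequality. For every fixed uniformity it bounds the sample complexity by a polynomial
in the inverse error and the sample complexity of the witness, where the previous bound
was a tower of exponentials. The corresponding theorem for hypergraph properties
follows, also with a polynomial bound.
\end{abstract}

\section{Introduction}

A parameter of $r$-uniform hypergraphs ($r$-graphs for short) is testable if its value
on a large instance is, with high probability, close to its value on the subhypergraph
induced by a bounded number of random vertices. Many parameters are defined by
optimization: one colors the $r$-subsets of the vertex set so as to maximize a second
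parameter, called the witness. If the witness is testable, then the optimum is called
nondeterministically testable. A good coloring of the instance restricts to a good
coloring of most samples, so sampling rarely underestimates the optimum. The difficulty
is to show that a sample rarely has a coloring that is much better than every coloring
of the instance.

Lov\'asz and Vesztergombi \cite{LV} introduced nondeterministic testing and used graph
limits to prove that, for graphs, it is equivalent to ordinary testing. Gishboliner and
Shapira \cite{GS} gave an effective proof for graph properties through Szemer\'edi's
Regularity Lemma. For graph parameters, Karpinski and Mark\'o \cite{KM1} obtained a
triply exponential bound from a weaker form of regularity.

The theorem for arbitrary $r$ is due to Karpinski and Mark\'o \cite{KM2}. Their proof
works with colored hypergraph limits and a cut norm of higher order. It combines a
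regularity lemma and a counting lemma for this norm with a sampling theorem, which is
proved by the ultraproduct method of Elek and Szegedy \cite{ESz}. In \cite{KM3} they
replaced the ultraproducts by an effective estimate, kept the rest of the framework, and
obtained a tower of exponentials of height $4r-3$ as a bound. Testable hypergraph
properties were later characterized in terms of regularity by Joos, Kim, K\"uhn and
Osthus \cite{JKKO}. Recently Carenini and Seth \cite{CS} proved that for graph properties
testing implies distance estimation with only a polynomial loss. They also optimize over
all edges an objective that is computed from small samples. They reduce it by a weak
regularity argument to a problem about short vertex labels, and then apply a subsampling
theorem for dense constraint satisfaction.

In this paper we prove the theorem for all $r$ by a direct argument on finite sets. It
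needs no limit objects, cut norms, regularity or counting lemmas, subsampling theorems,
or concentration inequalities. Give every possible sample an arbitrary coloring. We show
that there is one random coloring of the whole vertex set that looks, on a small random
set, almost like the coloring inherited from a random sample containing that set. To
construct it we fix a few random vertices. The colors of the $r$-sets then become nearly
independent once we know the colors of the sets that meet the fixed vertices. The latter
colors can be stored on sets of size less than $r$, so we can use induction. The
resulting bound is polynomial, which to our knowledge is new for $r\ge 2$.

The ingredients have well-known sources. Moving colorings from the sample to the instance
by induction on $r$, and comparing the two on a much smaller sample, is the plan of
\cite[Lemma~5.1]{KM2}. That lemma transfers every coloring of a typical sample. Our proof
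is shorter because it transfers colorings only on average over the sample, which is
enough. The entropy argument showing that a little conditioning creates near independence
is the pinning, or correlation rounding, method of Montanari \cite{M}, Barak, Raghavendra
and Steurer \cite{BRS}, and Raghavendra and Tan \cite{RT}; see \cite{YZ,MR} for its use in
dense constraint satisfaction. Labeling a set by its links to some reserved vertices is
familiar from proofs of the Aldous--Hoover theorem \cite{A,Ho,Au}, and from the work of
Ishigami \cite{I} and of Austin and Tao \cite{AT}. Our gluing lemma can be read as a finite
relative of that theorem; other finite versions appear in \cite{DTV}. We use none of these
results in the proofs.

Section~\ref{sec:prel} contains the definitions and the main result,
Theorem~\ref{thm:main}. Section~\ref{sec:aux} contains the entropy estimate, and
Section~\ref{sec:main} the gluing lemma and the proof of the theorem. We treat
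properties in Section~\ref{sec:prop} and close with some questions in
Section~\ref{sec:further}.

\section{Preliminaries and main result}\label{sec:prel}

We follow the terminology of \cite{KM2}. An $r$-graph on a finite set $V$ is a map
$G\colon\binom Vr\to\{0,1\}$, and an $m$-colored $r$-graph is a map from $\binom Vr$ to a
fixed set of $m$ colors. For $c\colon\binom Vr\to[k]$, let $G^c$ be the $2k$-colored
$r$-graph in which $e$ has color $(G(e),c(e))$. The colored $r$-graphs $G^c$ are the
\emph{$k$-colorings} of $G$. We write $G[S]$ for the (colored) $r$-graph induced on
$S\subseteq V$, and $\G(q,G)$ for $G[S]$ when $S$ is a uniformly random $q$-subset of $V$.
A \emph{parameter} is a real function of (colored) $r$-graphs that is invariant under
isomorphism.

\begin{definition}\label{def:test}
A parameter $f$ of (colored) $r$-graphs is \emph{testable} if for each $\eps>0$ there is
an integer $q\ge1$ such that all $G$ with at least $q$ vertices satisfy
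\begin{equation}\label{eq:test}
\PP\bigl(|f(G)-f(\G(q,G))|>\eps\bigr)<\eps .
\end{equation}
The least such $q$ is the \emph{sample complexity} $q_f(\eps)$.
\end{definition}

\begin{definition}\label{def:nd}
An $r$-graph parameter $f$ is \emph{nondeterministically testable} if, for some $k\ge1$
and some testable parameter $g$ of $2k$-colored $r$-graphs, we have $f(G)=\max_c g(G^c)$
for all $G$. We call $g$ a \emph{witness} for $f$.
\end{definition}

Only $\eps\le1$ matters in Definition~\ref{def:test}. The first sentence of the next
theorem is the main result of \cite{KM2}.

\begin{theorem}\label{thm:main}
Every nondeterministically testable $r$-graph parameter $f$ is testable. More precisely,
let $g$ be a witness with $2k$ colors and let $0<\eps\le1$. Then \eqref{eq:test} holds for
every integer
\begin{equation}\label{eq:bound}
q\ \ge\ (r+2)\left(\Bigl(\frac{10(r+1)}{\eps}\Bigr)^{3}\,
\lceil\log_2 2k\rceil\; q_g(\eps/5)^{\,r+2}\right)^{(r+1)!}
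\end{equation}
and every $r$-graph $G$ with at least $q$ vertices.
\end{theorem}

Witnesses defined on directed colorings are covered by the same proof, see
Remark~\ref{rem:dir}.

\section{An auxiliary lemma}\label{sec:aux}

All random variables take finitely many values. We write $H$ for entropy and
$\KL(X\|X')$ for the relative entropy of the laws of $X$ and $X'$, both with natural
logarithms. The total variation distance between these laws is $\dtv(X,X')$. It does not
increase when the same random procedure is applied to $X$ and to $X'$. We use the
following textbook facts \cite[Chapter~2 and Lemma~11.6.1]{CT}.
\begin{enumerate}[(E1)]
\item If $Y$ takes values in $K$, then $0\le H(Y\mid Z,Z')\le H(Y\mid Z)\le\ln|K|$.
\item $H(Y_1,\dots,Y_N\mid Z)\ge\sum_{i}H\bigl(Y_i\mid Z,(Y_j)_{j\ne i}\bigr)$, by the
chain rule and (E1).
\item Pinsker's inequality: $\dtv(X,X')\le\sqrt{\KL(X\|X')/2}$.
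\end{enumerate}

For the induction we need to color small sets as well. Let $r\ge-1$ and let $K$ be a
finite nonempty set. An \emph{$r$-labeling} $c$ of $V$ assigns a label $c(B)\in K$ to every
$B\subseteq V$ with $|B|\le r$. Thus a $0$-labeling labels only the empty set, and a
$(-1)$-labeling labels nothing. The restriction of $c$ to the subsets of $A$ is denoted by
$c[A]$. The vertex set is part of the data of a labeling, so $c[A]$ determines $A$.
Isomorphic labelings are not identified.

For the rest of this section let $0\le r\le q\le|V|$, and suppose that every $q$-set
$S\subseteq V$ has been given an $r$-labeling $c_S$ with values in $K$, where $|K|\le2^b$.
The labelings of different sets need not agree anywhere. For a set $T\subseteq V$ of size
$t\le q-r$ we define two operations.

The first one lowers $r$. For a $q$-set $S\supseteq T$, the \emph{link} $c_S^T$ is the
$(r-1)$-labeling of $S\setminus T$ given by
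\[
c_S^T(B)=\bigl(c_S(B\cup C)\bigr)_{C\subseteq T,\ |C|\le r},
\]
where the entries with $|B\cup C|>r$ are set to a fixed element of $K$. Its values lie in
a set $K_T$ of size at most $2^{b(t+1)^r}$. For $A\subseteq S\setminus T$, the definition
shows that
\begin{equation}\label{eq:link}
\begin{gathered}
\text{$c_S^T[A]$ records exactly the labels $c_S(B)$ with $B\subseteq T\cup A$,}\\
\text{except for those of the $r$-subsets of $A$.}
\end{gathered}
\end{equation}

The second operation guesses the missing labels. Let $e$ be an $r$-subset of
$V\setminus T$, let $\ell$ be an $(r-1)$-labeling of $e$ with values in $K_T$, and put
\[
p_T(y\mid\ell)=\PP\bigl(c_S(e)=y\ \big|\ c_S^T[e]=\ell\bigr)\qquad(y\in K),
\]
where $S$ is uniform among the $q$-sets containing $T\cup e$. If the condition has
probability zero, let $p_T(\cdot\mid\ell)$ be uniform on $K$. Now let $a$ be any
$(r-1)$-labeling of a set $U\subseteq V\setminus T$ with values in $K_T$. Its
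\emph{extension} $\Phi_T(a)$ is the following random $r$-labeling of $U$. A set $B$ with
$|B|<r$ receives the entry of $a(B)$ indexed by $C=\emptyset$. The $r$-sets $e$ receive
independent labels with distributions $p_T(\cdot\mid a[e])$. The rule for each set uses
only the labels of its own subsets, so for $A\subseteq U$
\begin{equation}\label{eq:local}
\Phi_T(a)[A]\ \text{ and }\ \Phi_T(a[A])\ \text{ have the same law.}
\end{equation}

The next lemma says that on a small random set, extension nearly undoes the passage to the
link.

\begin{lemma}\label{lem:pin}
Let $s\ge\max\{r,1\}$ and $M\ge1$ be integers with $Ms\le q$. There is an integer
$0\le t\le(M-1)s$ with the following property. If $S$ is a uniform $q$-subset of $V$, and
$(T,A)$ is a uniform pair of disjoint subsets of $S$ of sizes $t$ and $s$, then
\[
\dtv\bigl(c_S[A],\ \Phi_T(c_S^T[A])\bigr)\le\sqrt{\frac{s^rb}{2M}} .
\]
\end{lemma}

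\begin{proof}
For fixed sets $e\subseteq D\subseteq V$ with $|e|=r$ and $|D|\le q$, define
\[
h(e,D)=H\bigl(c_S(e)\ \big|\ (c_S(B))_{B\subseteq D,\ |B|\le r,\ B\ne e}\bigr),
\]
where $S$ is uniform among the $q$-sets containing $D$. For $r\le m\le q$, let $h(m)$ be the
average of $h(e,D)$ over all such pairs with $|D|=m$. Then $0\le h(m)\le b$.

The function $h$ is nonincreasing. Indeed, if $|D|<q$, let $v$ be a uniform element of
$S\setminus D$. Then $v$ is uniform in $V\setminus D$, and given $v$ the set $S$ is uniform
among the $q$-sets containing $D\cup\{v\}$. Condition in addition on $v$ and on the labels
of the subsets of $D\cup\{v\}$ that contain $v$. By (E1) we get
$h(e,D)\ge\E_v\,h(e,D\cup\{v\})$, and averaging gives $h(m)\ge h(m+1)$. Hence the $M$
differences $h(t+r)-h(t+s)$, for $t=0,s,\dots,(M-1)s$, have sum at most $b$. Choose $t$
among these values with
\begin{equation}\label{eq:flat}
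h(t+r)-h(t+s)\le b/M .
\end{equation}

Let $S,T,A$ be as in the statement. Put $Z=(T,c_S^T[A])$ and
$Y=(c_S(e))_{e\in\binom Ar}$, and let $Y'$ be the list of labels that $\Phi_T(c_S^T[A])$
gives to the $r$-subsets of $A$. Given $Z$, the law of $Y'$ is the product of the
distributions $p_T(\cdot\mid c_S^T[e])$. Therefore
\begin{equation}\label{eq:kl}
\KL\bigl((Z,Y)\,\big\|\,(Z,Y')\bigr)
=\E\sum_{e\in\binom Ar}\ln\frac1{p_T\bigl(c_S(e)\mid c_S^T[e]\bigr)}\;-\;H(Y\mid Z).
\end{equation}
Write the sum as $\binom sr$ times the average over a uniform $r$-subset $e$ of $A$. Given
$(T,e)$, the set $S$ is uniform among the $q$-sets containing $T\cup e$. So by
\eqref{eq:link} and the definition of $p_T$, the logarithm has conditional expectation
$h(e,T\cup e)$. The first term of \eqref{eq:kl} thus equals $\binom sr h(t+r)$.

Given $(T,A)$, the set $S$ is uniform among the $q$-sets containing $T\cup A$. Apply (E2)
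for each fixed $(T,A)$ and average. By \eqref{eq:link} this gives
\[
H(Y\mid Z)\ \ge\ \E\sum_{e\in\binom Ar}h(e,T\cup A)\ =\ \binom sr h(t+s).
\]
By \eqref{eq:flat}, the relative entropy in \eqref{eq:kl} is at most $s^rb/M$. Finally,
$c_S[A]$ is a function of $(Z,Y)$, and $\Phi_T(c_S^T[A])$ is the same function of $(Z,Y')$.
The lemma follows from (E3).
\end{proof}

\section{Proof of the main result}\label{sec:main}

Iterating Lemma~\ref{lem:pin} glues arbitrary labelings of the samples into one random
labeling of the whole vertex set.

\begin{lemma}[Gluing lemma]\label{lem:glue}
Let $r\ge-1$ and $s,b\ge1$ be integers, let $0<\delta\le1$, and put $w=s^{r+2}b/\delta^3$.
Let $V$ be a finite set and $q$ an integer with
\[
|V|\ \ge\ q\ \ge\ (r+2)\,w^{(r+1)!}.
\]
Suppose that every $q$-set $S\subseteq V$ has been given an $r$-labeling $c_S$ with values
in $K$, where $|K|\le2^b$. Then there is a random $r$-labeling $c$ of $V$ with values in
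$K$ such that
\[
\dtv\bigl(c_S[A],\ c[A^*]\bigr)\le2(r+1)\delta .
\]
Here $S$ is a uniform $q$-subset of $V$, $A$ is a uniform $s$-subset of $S$, and $A^*$ is a
uniform $s$-subset of $V$ independent of $c$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=-1$ there are no labels, and both $A$ and $A^*$ are uniform
$s$-subsets of $V$. For $r>s$ the labels of $r$-sets occur in neither $c_S[A]$ nor
$c[A^*]$, so the claim follows from the case $r-1$. Assume then that $0\le r\le s$.

Put $M=\lceil s^rb/(2\delta^2)\rceil$. Then $M\le s^rb/\delta^2$, so
$Ms\le\delta w/s\le q$. Take $t$ and $(S,T,A)$ from Lemma~\ref{lem:pin}. We have
$t+s\le\delta w/s$, and hence
\begin{equation}\label{eq:t}
t+1\le w\qquad\text{and}\qquad st\le\delta|V| .
\end{equation}
By the choice of $M$,
\begin{equation}\label{eq:one}
\dtv\bigl(c_S[A],\ \Phi_T(c_S^T[A])\bigr)\le\delta .
\end{equation}

Fix $T$ for the moment. The links $c_S^T$ provide an $(r-1)$-labeling for each
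$(q-t)$-subset $S\setminus T$ of $V\setminus T$, with at most $2^{b'}$ possible labels,
where $b'=b(t+1)^r$. By \eqref{eq:t}, the number $w'=s^{r+1}b'/\delta^3$ is at most
$w^{r+1}$, and
\[
q-t\ \ge\ (r+1)\,w^{(r+1)!}\ \ge\ (r+1)\,(w')^{r!}.
\]
So the induction hypothesis applies to the links. It gives a random $(r-1)$-labeling $a_T$
of $V\setminus T$ with values in $K_T$, which we take to be independent of $(S,A)$ given
$T$. Given $T$, the set $A$ is a uniform $s$-subset of $V\setminus T$, so the conditional
laws of $c_S^T[A]$ and $a_T[A]$ are at distance at most $2r\delta$. Applying $\Phi_T$ to
both and averaging over $T$, we obtain
\begin{equation}\label{eq:two}
\dtv\bigl(\Phi_T(c_S^T[A]),\ \Phi_T(a_T[A])\bigr)\le2r\delta .
\end{equation}

Now let $c$ be equal to $\Phi_T(a_T)$ on the subsets of $V\setminus T$, and to a fixed
element of $K$ on the sets that meet $T$. By \eqref{eq:local}, the labelings $c[A]$ and
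$\Phi_T(a_T[A])$ have the same law. Let $A^*$ be a uniform $s$-subset of $V$ independent of
$(T,c)$. Given $(T,c)$, the law of $A$ is that of $A^*$ conditioned to avoid $T$. Hence,
by \eqref{eq:t},
\begin{equation}\label{eq:three}
\dtv\bigl(\Phi_T(a_T[A]),\ c[A^*]\bigr)\le\PP(A^*\cap T\ne\emptyset)
\le\frac{st}{|V|}\le\delta .
\end{equation}
The sum of \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=\eps/5$, $s=q_g(\eta)$, $b=\lceil\log_2 2k\rceil$ and $\delta=\eta/(2r+2)$. With
these values \eqref{eq:bound} is the condition on $q$ in Lemma~\ref{lem:glue}. Let $G$ be an
$r$-graph on $V$ with $|V|\ge q$. Let $S$ be a uniform $q$-subset of $V$ and $A$ a uniform
$s$-subset of $S$.

For the lower tail, choose a $k$-coloring $\GG$ of $G$ with $g(\GG)=f(G)$. The set $A$ is
uniform both in $V$ and, given $S$, in $S$. So with probability greater than $1-2\eta$ the
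value $g(\GG[A])$ is within $\eta$ of both $g(\GG)$ and $g(\GG[S])$. Since
$f(G[S])\ge g(\GG[S])$, we get
\begin{equation}\label{eq:lower}
\PP\bigl(f(G[S])<f(G)-2\eta\bigr)<2\eta .
\end{equation}

For the upper tail, note that an $r$-labeling $a$ of a set $U\subseteq V$ with values in
$[k]$ defines a $k$-coloring $G[U]^a$, in which the labels of sets of size less than $r$ are
ignored. For every $q$-set $S$ choose such a labeling $c_S$ with $g(G[S]^{c_S})=f(G[S])$,
and let $c$ and $A^*$ be given by Lemma~\ref{lem:glue}. Call a labeling $a$ of an $s$-set
$U$ \emph{high} if $g(G[U]^a)>f(G)+\eta$.

Every outcome of $c$ satisfies $g(G^c)\le f(G)$. By the choice of $s$, it follows that
$c[A^*]$ is high with probability less than $\eta$. By Lemma~\ref{lem:glue}, $c_S[A]$ is then
high with probability less than $2\eta$. Now suppose that $f(G[S])>f(G)+2\eta$ and that
$c_S[A]$ is not high. Then $g(G[A]^{c_S[A]})$ differs from $g(G[S]^{c_S})$ by more than
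$\eta$, and for each fixed $S$ such a deviation has probability less than $\eta$. Therefore
\begin{equation}\label{eq:upper}
\PP\bigl(f(G[S])>f(G)+2\eta\bigr)<3\eta .
\end{equation}
As $5\eta=\eps$, the inequalities \eqref{eq:lower} and \eqref{eq:upper} imply
\eqref{eq:test}.
\end{proof}

\begin{remark}\label{rem:dir}
In the directed variant mentioned in \cite{KM2}, each of the $r!$ orderings of an $r$-set
$e$ gets one of $2k$ colors, and the color patterns allowed on $e$ depend only on $G(e)$.
For each $e$, fix a map from $K=[(2k)^{r!}]$ onto the set of allowed patterns. Then every
labeling with values in $K$ defines an allowed coloring, every allowed coloring arises in
this way, and the correspondence commutes with restriction. Lemma~\ref{lem:glue} assumes no
symmetry of the labelings. So the proof above applies unchanged, with
$r!\lceil\log_2 2k\rceil$ in place of $\lceil\log_2 2k\rceil$.
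\end{remark}

\section{Nondeterministically testable hypergraph properties}\label{sec:prop}

The theorem of \cite{KM2} on properties can be deduced from Theorem~\ref{thm:main}. A
property is a class of (colored) $r$-graphs that is closed under isomorphism. We say that
$G$ is \emph{$\eps$-far} from a property if it cannot be turned into a member by changing
fewer than $\eps|V(G)|^r$ of its values.

\begin{definition}\label{def:prop}
A property $\cP$ is \emph{testable} if there are a property $\hat\cP$ and positive integers
$q_\cP(\eps)$, $\eps>0$, such that whenever $1\le q\le|V(G)|$,
\begin{enumerate}[(a)]
\item $\PP(\G(q,G)\in\hat\cP)\ge2/3$ if $G\in\cP$, and
\item $\PP(\G(q,G)\in\hat\cP)\le1/3$ if $G$ is $\eps$-far from $\cP$ and $q\ge q_\cP(\eps)$.
\end{enumerate}
An $r$-graph property $\cP$ is \emph{nondeterministically testable} if there is a testable
property $\cQ$ of $2k$-colored $r$-graphs, for some $k$, such that $\cP$ consists of the
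$r$-graphs that have a $k$-coloring in $\cQ$.
\end{definition}

\begin{theorem}\label{thm:prop}
Every nondeterministically testable $r$-graph property $\cP$ is testable. With $\cQ$ and $k$
as above, one can take $q_\cP(\eps)=C\,q_\cQ(\eps)^{2(r+2)!}$, where $C$ depends only on $r$
and $k$.
\end{theorem}

\begin{proof}
For $s\ge1$ put $g_s(\GG)=\PP(\G(s,\GG)\in\hat\cQ)$, with $g_s(\GG)=0$ if $\GG$ has fewer
than $s$ vertices, and put $f_s(G)=\max_c g_s(G^c)$.

We first check that $g_s$ is testable. Let $0<\eta\le1$ and $m=\lceil2s^2/\eta^3\rceil$. Let
$\GG$ have vertex set $V$ with $|V|\ge m$, and let $X=g_s(\GG[S])$ for a uniform $m$-subset
$S$. Then $\E X=g_s(\GG)$. Both $\E X^2$ and $(\E X)^2$ are the probability that two random
$s$-sets both induce members of $\hat\cQ$. The two sets are drawn independently from $S$ in
the first case, and from $V$ in the second. In either case they intersect with probability
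at most $s^2/m$, and conditioned on being disjoint they form a uniform pair of disjoint
$s$-subsets of $V$. Hence $\operatorname{Var}X\le s^2/m$, and Chebyshev's inequality gives
$q_{g_s}(\eta)\le m$.

By Theorem~\ref{thm:main} with error $1/7$, there is an integer $C=C(r,k)\ge1$ such that,
with $Q(s)=Cs^{2(r+2)!}$,
\begin{equation}\label{eq:prop}
\PP\bigl(|f_s(G)-f_s(\G(q,G))|>1/7\bigr)<1/7
\qquad\text{whenever }Q(s)\le q\le|V(G)| .
\end{equation}
For $q\ge C$ let $s(q)$ be the largest $s$ with $Q(s)\le q$. Let $\hat\cP$ consist of all
$r$-graphs with fewer than $C$ vertices, together with those $F$ on $q\ge C$ vertices for
which $f_{s(q)}(F)\ge1/2$.

If $G\in\cP$, then $f_s(G)\ge2/3$ for all $s\le|V(G)|$. Since $2/3-1/7>1/2$, condition (a)
follows from \eqref{eq:prop} for $q\ge C$, and it is trivial for $q<C$. If $G$ is $\eps$-far
from $\cP$, then all its $k$-colorings are $\eps$-far from $\cQ$. For
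$Q(q_\cQ(\eps))\le q\le|V(G)|$ we have $s(q)\ge q_\cQ(\eps)$, and so $f_{s(q)}(G)\le1/3$.
Since $1/3+1/7<1/2$, condition (b) also follows from \eqref{eq:prop}.
\end{proof}

\section{Further research}\label{sec:further}

The factorial exponent in \eqref{eq:bound} comes from the growth of the labels, since each
step of the induction replaces $w$ by a number of size up to $w^{r+1}$. We have not tried to
optimize it. Can the degree of the bound be made polynomial in $r$? For graphs,
\eqref{eq:bound} gives $q_f(\eps)=O_k\bigl(\eps^{-18}q_g(\eps/5)^{24}\bigr)$, and it would be
interesting to find the best exponents in this case.

\end{document}
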